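\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Singularly Perturbed Boundary-Focus Bifurcations\\ Without Blow-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth planar systems that tend, as $\epsilon\to0$, to a piecewise-smooth system with a boundary-focus bifurcation. Using three successive blow-ups, Jelbart, Kristiansen and Wechselberger described their local bifurcations, their relaxation oscillations, and a family of stable cycles joining these oscillations to the bifurcation regime. We give a short, self-contained proof of all three results. After a change of time, the regularisation acts as a monotone penalty for the constraint $y\ge0$. One Gronwall estimate then locates the cycle and Jensen's inequality shows that it attracts, uniformly along the whole family. The local bifurcations are read off from a Li\'enard equation. The argument also gives uniqueness of the cycle in a fixed neighbourhood of the bifurcation point.
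\end{abstract}

\section{Introduction}

A boundary-focus (BF) bifurcation takes place in a planar piecewise-smooth (PWS) system when a focus of one of the two vector fields reaches the switching line $\Sigma$. Its generic unfoldings, in the sense of Filippov \cite{Filippov}, are classified in \cite{KRG}. In some of them a cycle with a sliding segment shrinks to a point as a parameter $\mu$ decreases to zero. When the discontinuity is smoothed over a layer of width $\epsilon$, one would like to know which smooth bifurcations replace the collision, and what becomes of the cycle when $\mu$ and $\epsilon$ are both small.

Jelbart, Kristiansen and Wechselberger \cite{JKW} answered these questions, in three main theorems, for transition functions with algebraic decay of order $k$. Their Theorem~3.6 finds Andronov-Hopf, saddle-node and Bogdanov-Takens bifurcations for $\mu=O(\epsilon^{k/(k+1)})$. Their Theorem~3.8 gives relaxation oscillations for fixed $\mu>0$. It relies on Kristiansen's analysis of the regularised visible fold \cite{Kristiansen}, which supplies the error exponent $2k/(2k+1)$. Their Theorem~3.11, which accounts for most of the work, connects the two regimes by a family of stable cycles defined for $K\epsilon^{k/(k+1)}<\mu<\mu_+$. Its proof uses three blow-ups, centre manifolds and $C^1$-linearisation in several charts, and the matching of three families of cycles. The sequel \cite{JKW2} applies the same blow-ups to nodes and saddles. We know of no other proof of these theorems.

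In this paper we prove all three without blow-up or slow manifolds. Dividing by the transition function leaves the upper vector field plus a single term $W(y)\partial_y$, where $W$ is positive and decreasing. Once lengths are scaled by $\mu$, this term has size $\eta=\epsilon^k/\mu^{k+1}$. The condition $\mu>K\epsilon^{k/(k+1)}$ says precisely that $\eta$ is small, so no matching is needed. Because $W$ decreases, it cannot drive nearby solutions apart, and a Gronwall estimate compares solutions with the PWS cycle through landing, sliding and take-off at once. Because $W$ must supply the force that holds the cycle on $\Sigma$, its time integral is bounded below. Jensen's inequality converts this into a large negative divergence integral.

Several ingredients are borrowed. The statements, the scaling $\epsilon^{k/(k+1)}$ and the straightening of the lower vector field are from \cite{JKW}. Approximating constrained motion by a monotone penalty, and estimating the error by Gronwall's inequality, is classical \cite{Brezis,LS}. Makarenkov and Niwanthi Wadippuli \cite{MW} treat the unregularised BF cycle for Filippov systems and for constrained motion in one framework. Our change of time reverses a normalisation that is attributed to Szmolyan in \cite{Kristiansen}. For other regularised systems, isolating blocks and Gronwall estimates are used in \cite{BS}, and divergence integrals in \cite{HK}. What we add is the pair of uniform estimates in Lemmas~\ref{lem:compare} and \ref{lem:div}, and the reduction of the problem to them.

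The paper is organised as follows. Section~\ref{sec:setup} contains the assumptions, a normal form and the singular limit. Section~\ref{sec:main} presents the main results, and Section~\ref{sec:disc} compares them with \cite{JKW}. The estimates for cycles are proved in Appendix~\ref{app:cycles}, and equilibria are treated in Appendix~\ref{app:eq}. No result of \cite{JKW} or \cite{Kristiansen} is used.

\section{Setup}\label{sec:setup}

Let $Z^\pm=(Z_1^\pm,Z_2^\pm)$ be smooth planar vector fields depending smoothly on $\alpha\in\mathbb R$, and consider
\begin{equation}\label{eq:main}
\dot z=\phi(y/\epsilon)\,Z^+(z,\alpha)+\bigl(1-\phi(y/\epsilon)\bigr)Z^-(z,\alpha),\qquad z=(x,y),\quad \epsilon>0 .
\end{equation}
The limit $\epsilon\to0$ is a PWS system with switching line $\Sigma=\{y=0\}$.

\begin{assumption}\label{ass:phi}
The function $\phi$ is smooth, $\phi'>0$ and $\phi(-\infty)=0$. There are an integer $k\ge1$ and a smooth function $\phi_+$ on $[0,\infty)$, with $\beta:=\phi_+(0)>0$, such that $\phi(s)=1-s^{-k}\phi_+(1/s)$ for $s>0$.
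\end{assumption}

\begin{assumption}\label{ass:bf}
At $(z,\alpha)=(0,0)$ we have $Z^+=0$, $Z_2^->0$ and $\det(\partial_\alpha Z^+\,|\,\partial_xZ^+)\ne0$, and the eigenvalues of $D_zZ^+$ are non-real with positive real part.
\end{assumption}

These are the hypotheses of \cite{JKW}, except that the condition $\gamma\neq0$ (see below) will be imposed only where it is needed. Throughout, $c$ and $C$ are positive constants independent of the small parameters, and $A\asymp B$ means $cB\le A\le CB$. We write $O_2$ for smooth terms vanishing to second order, and $e_2=(0,1)$.

\subsection{Local normal form}

The function $\psi=(1-\phi)/\phi$ is positive, and $\psi'<0$. For $s>0$ it equals $s^{-k}\psi_+(1/s)$, where $\psi_+$ is smooth on $[0,\infty)$ and $\psi_+(0)=\beta$. Hence
\begin{equation}\label{eq:psi}
\psi(s)\asymp(1+s)^{-k},\qquad -\psi'(s)\asymp(1+s)^{-k-1},\qquad s\ge0 .
\end{equation}

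\begin{lemma}\label{lem:nf}
Smooth local changes of $x$ and $\alpha$, and a positive change of time, bring \eqref{eq:main} to the form
\begin{equation}\label{eq:nf}
\dot u=f(u,y,\mu),\qquad \dot y=g(u,y,\mu)+\Psi(y),\qquad \Psi(y):=\psi(y/\epsilon),
\end{equation}
where
\[
f=\mu+\gamma u-by+O_2,\qquad g=u+ay+O_2,\qquad g(0,0,\mu)=0 .
\]
The numbers $\tau=\gamma+a$ and $\delta=\gamma a+b$ satisfy $\tau>0$ and $\delta>\tau^2/4$. In particular $b=(\gamma-\tau/2)^2+\delta-\tau^2/4>0$.
\end{lemma}

\begin{proof}
Divide \eqref{eq:main} by $\phi Z_2^-$. Let $u$ be the first integral of $Z^-$ that equals $Z_2^+/Z_2^-$ on $\Sigma$. Non-real eigenvalues force $\partial_xZ_2^+\neq0$ at the origin, so $(u,y)$ are local coordinates. In them $Z^-/Z_2^-=e_2$ and $Z^+/Z_2^-=(f,g)$, with $g(u,0,\alpha)=u$. The determinant condition is invariant under these changes and becomes $\partial_\alpha f\ne0$, so we may take $\mu=f(0,0,\alpha)$. Finally, $\tau$ and $\delta$ are the trace and determinant at the focus.
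\end{proof}

The normal form of \cite[Proposition~2.7]{JKW} becomes \eqref{eq:nf}, with the same $\mu,\tau,\delta,\gamma$, on putting $x=u+ay$ and dividing by $\phi$. It therefore suffices to study \eqref{eq:nf}.

We work in a sufficiently small closed square $U$ centred at the origin, with $|\mu|\le\mu_0$, where $\mu_0$ is sufficiently small in terms of $U$. In particular, on $U$,
\begin{equation}\label{eq:U}
f_y<0,\qquad g_u\ge\tfrac12,\qquad \tfrac12\tau\le f_u+g_y\le2\tau,\qquad |g|<\psi(0),\qquad \gamma f_u>0\ \text{ if }\gamma\ne0 .
\end{equation}
Then $\dot y>0$ on $U\cap\{y\le0\}$, so all equilibria and periodic orbits in $U$ lie in $\{y>0\}$.

Put $\ell=\epsilon^{k/(k+1)}$. Since $\epsilon/\ell\to0$, \eqref{eq:psi} shows that for each $N>0$ there is $L>1$ such that, for small $\epsilon$,
\begin{equation}\label{eq:window}
\Psi'<-N\ \text{ on }[0,\ell/L],\qquad \Psi'>-1/N\ \text{ on }[L\ell,\infty),\qquad \Psi\le C\ell\ \text{ on }[\ell/L,\infty).
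\end{equation}

\subsection{Singular limit analysis}\label{sec:pws}

For $\mu>0$ we measure lengths in units of $\mu$, and keep the letters $z=(u,y)$ for the scaled variables. The upper vector field becomes
\[
X^\mu(z)=(f^\mu,g^\mu)(z):=\mu^{-1}(f,g)(\mu z,\mu).
\]
It extends smoothly to $\mu=0$, where $X^0=(1+\gamma u-by,\ u+ay)$.

\begin{lemma}\label{lem:flight}
For $0\le\mu\le\mu_0$, the orbit $\Gamma^\mu(t)=(u_0(t),y_0(t))$ of $X^\mu$ with $\Gamma^\mu(0)=0$ first returns to $\Sigma$ at a time $T_1$ and a point $(u_d,0)$ with $u_d<0$. Both $T_1$ and $u_d$ are smooth in $\mu$, and
\begin{equation}\label{eq:flight}
y_0(t)\ge c\min(t,T_1-t)^2,\qquad 0\le t\le T_1 .
\end{equation}
\end{lemma}

\begin{proof}
For $\mu=0$ we have $\ddot y_0-\tau\dot y_0+\delta y_0=1$. Hence $\dot y_0=\Omega^{-1}e^{\tau t/2}\sin\Omega t$, where $\Omega=(\delta-\tau^2/4)^{1/2}$. So $y_0$ increases until $t=\pi/\Omega$ and then decreases until $t=2\pi/\Omega$, where it is negative because $\tau>0$. Its first positive zero $T_1$ is thus simple, and $u_d=\dot y_0(T_1)<0$. This zero persists for small $\mu$. Since $y_0(0)=\dot y_0(0)=0$ for every $\mu$, the quotient $y_0/(t^2(T_1-t))$ extends continuously in $(t,\mu)$ to $0\le t\le T_1$. It is positive for $\mu=0$, which gives \eqref{eq:flight}.
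\end{proof}

The Filippov vector field on $\Sigma\cap\{u<0\}$ is $f/(1-g)$, a positive multiple of $f$. Its direction at the drop point is given by the sign of
\[
D(\mu):=f^\mu(u_d(\mu),0),\qquad D(0)=1-\gamma/\gamma_*,\qquad \gamma_*:=-1/u_d(0)>0 .
\]
Note that $\gamma_*$ depends only on $\tau$ and $\delta$. The three cases of \cite{KRG,JKW} are
\[
\mathrm{BF}_1:\ \gamma>0,\ D>0;\qquad \mathrm{BF}_2:\ \gamma>0,\ D<0;\qquad \mathrm{BF}_3:\ \gamma<0\ \ (\text{so }D>0).
\]
If $\gamma\ne\gamma_*$, we take $\mu_0$ so small that $D\neq0$ on $[0,\mu_0]$.

Suppose that $D>0$. Then $f^\mu(\cdot,0)>0$ on $[u_d,0]$. For $\gamma\le0$ this follows from $f^\mu(u,0)=1+\gamma u+O(\mu)$, and for $\gamma>0$ from $f_u>0$. We continue $\Gamma^\mu$ by $\dot u_0=f^\mu(u_0,0)$, $y_0=0$ until it reaches the origin at a time $T$, and extend it periodically. The result is a simple closed curve, and $\mu\Gamma^\mu$ is the PWS cycle in the original scale. It satisfies
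\begin{equation}\label{eq:ref}
\dot\Gamma^\mu=X^\mu(\Gamma^\mu)+\lambda(t)e_2,\qquad
\begin{cases}\lambda=0,&0\le t<T_1,\\ \lambda=-g^\mu(u_0,0)\ge c\,(T-t),&T_1\le t\le T.\end{cases}
\end{equation}
The last inequality holds because $-g^\mu(u_0,0)\ge|u_0|/2$ and $\dot u_0\ge c$. The constants are uniform on compact sets of $\mu$ on which $D>0$.

\section{Main results}\label{sec:main}

As in \cite{JKW}, we distinguish the regime (S1), where $\mu=O(\ell)$, from the regime (S2), where $\mu$ is bounded away from zero. We first state the result on which all assertions about cycles rest.

\subsection{The regularisation as a penalty}

In the scaled variables of Section~\ref{sec:pws}, system \eqref{eq:nf} reads
\begin{equation}\label{eq:pen}
\dot z=X^\mu(z)+W(y)e_2,
\end{equation}
with $W(y)=\mu^{-1}\psi(\mu y/\epsilon)$. Fix a closed disc $B$, centred at the origin, containing the $1$-neighbourhoods of all the curves $\Gamma^\mu$. We may assume that $\mu_0B\subset U$. Put $\eta=\epsilon^k/\mu^{k+1}=(\ell/\mu)^{k+1}$. By \eqref{eq:psi} we have $\psi(s)\le Cs^{-k}$ and $-\psi'\ge c\psi^{1+1/k}$ for $s>0$. Together with \eqref{eq:U}, this gives, for $y>0$,
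\begin{equation}\label{eq:W}
0<W(y)\le C_0\,\eta\,y^{-k},\qquad -W'(y)\ge c_0\,\eta^{-1/k}W(y)^{1+1/k},\qquad W(0^+)>\max_B|g^\mu| ,
\end{equation}
where $c_0$ and $C_0$ depend only on $\phi$. We choose them so that $W=\beta\eta y^{-k}$ satisfies \eqref{eq:W} as well. No other property of $W$ is needed.

\begin{proposition}\label{prop:cycle}
Let $I\subset[0,\mu_0]$ be a compact interval on which $D>0$. There are $\eta_0,\rho_0,c,C>0$ such that the following holds for all $\mu\in I$, all $0<\eta\le\eta_0$ and every smooth $W$ satisfying \eqref{eq:W}. System \eqref{eq:pen} has a limit cycle within Hausdorff distance $C\eta^{2/(2k+1)}$ of $\Gamma^\mu$. Its nontrivial Floquet multiplier is at most $\exp(-c\eta^{-1/k})$, and it attracts every solution that starts in $\{y>0,\ |z|\le\rho_0\}$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:cycles}.
\end{proof}

\subsection{Bifurcations in regime (S1)}

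Return to the variables of \eqref{eq:nf}, and put $(u,y,\mu)=\ell(\hat u,\hat y,\hat\mu)$ and $\nu=\epsilon^{1/(k+1)}$. Then $\ell=\nu^k$ and $\ell^{-1}\Psi(\ell\hat y)=\hat y^{-k}\psi_+(\nu/\hat y)$. On compact subsets of $\{\hat y>0\}$ the resulting system is therefore smooth in $\nu\ge0$, and for $\nu=0$ it is
\begin{equation}\label{eq:S1}
\dot{\hat u}=\hat\mu+\gamma\hat u-b\hat y,\qquad \dot{\hat y}=\hat u+a\hat y+\beta\hat y^{-k}.
\end{equation}
This is the desingularised system of \cite[Lemma~3.2]{JKW} in other coordinates and time. In the next theorem $\tau$ and $\delta$ are fixed, and $\gamma$ is a second parameter on which $f$ and $g$ depend smoothly.

\begin{theorem}\label{thm:bif}
Let $\gamma_0^{-1}\le|\gamma|\le\gamma_0$, with $\gamma_0$ arbitrarily large. For small $\epsilon$ there is a value $\gamma_{bt}=\delta/\tau+O(\epsilon^{1/(k+1)})$ such that the following holds for \eqref{eq:nf} in $U$, with $|\mu|\le\mu_0$.
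\begin{enumerate}
\item[(i)] If $\gamma<0$, there is exactly one equilibrium $p_\epsilon$. If $\gamma>0$, there is a value
\[
\mu_{sn}=\frac{(k+1)\delta}{k}\Bigl(\frac{k\beta\gamma}{\delta}\Bigr)^{1/(k+1)}\epsilon^{k/(k+1)}+O(\epsilon)
\]
such that there are no equilibria for $\mu<\mu_{sn}$ and exactly two, $p_\epsilon$ and a saddle $p_{s,\epsilon}$, for $\mu>\mu_{sn}$. They merge in a nondegenerate saddle-node bifurcation if $\gamma\ne\gamma_{bt}$. The equilibria are smooth in $\mu$, and the Jacobian at $p_\epsilon$ has positive determinant.
\item[(ii)] If $\gamma<\gamma_{bt}$, then $p_\epsilon$ undergoes a supercritical Andronov-Hopf bifurcation at
\[
\mu_{ah}=\frac{k\delta+\tau\gamma}{k}\Bigl(\frac{k\beta}{\tau}\Bigr)^{1/(k+1)}\epsilon^{k/(k+1)}+O(\epsilon).
\]
It is stable for $\mu<\mu_{ah}$ and unstable for $\mu>\mu_{ah}$.
\item[(iii)] The two curves meet in a nondegenerate Bogdanov-Takens point at $\gamma=\gamma_{bt}$ and
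\[
\mu_{bt}=\frac{(k+1)\delta}{k}\Bigl(\frac{k\beta}{\tau}\Bigr)^{1/(k+1)}\epsilon^{k/(k+1)}+O(\epsilon).
\]
\item[(iv)] A curve $\mu_{hom}(\gamma,\epsilon)$ of saddle homoclinic connections leaves this point tangentially to $\mu_{ah}$, into $\gamma<\gamma_{bt}$. There are no such connections for $\gamma<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:eq}.
\end{proof}

\begin{remark}
In \cite{JKW} the value of $\gamma_{bt}$ is written as $\delta/\tau$, which should be read as its limit. Indeed, vanishing trace and determinant give $f_u^2+f_yg_u=0$ at the equilibrium, and this is $\gamma\tau=\delta$ only up to the contribution of the $O_2$ terms.
\end{remark}

\subsection{Relaxation oscillations in regime (S2)}

\begin{theorem}\label{thm:ro}
Let $\gamma\ne0$, $0<\mu_-<\mu_+\le\mu_0$ and $\mathcal I_+=[\mu_-,\mu_+]$. The following holds for \eqref{eq:nf} when $\epsilon$ is small.
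\begin{enumerate}
\item[(i)] For $\mu\in\mathcal I_+$, the equilibrium $p_\epsilon=(-a\mu/\delta,\ \mu/\delta)+O(\mu^2+\epsilon^k)$ is an unstable focus. If $\gamma>0$, then $p_{s,\epsilon}=(-\mu/\gamma+O(\mu^2+\epsilon),\ O(\epsilon))$ is a hyperbolic saddle.
\item[(ii)] For $-\mu\in\mathcal I_+$ and $\gamma<0$, the equilibrium $p_\epsilon=(-\mu/\gamma+O(\mu^2+\epsilon),\ O(\epsilon))$ is a stable node.
\item[(iii)] For $\mu\in\mathcal I_+$, in cases $\mathrm{BF}_1$ and $\mathrm{BF}_3$, there is exactly one periodic orbit in $U$. It lies within Hausdorff distance $O(\epsilon^{2k/(2k+1)})$ of the PWS cycle, and its multiplier is at most $e^{-c/\epsilon}$. In case $\mathrm{BF}_2$ there is no periodic orbit in $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are proved in Appendix~\ref{app:ro}. Part (iii) is the case $I=\mathcal I_+$ of Theorem~\ref{thm:conn} below.
\end{proof}

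\subsection{Connecting the two regimes}

To pass from Proposition~\ref{prop:cycle} to statements about all of $U$, we use the following observation.

\begin{lemma}\label{lem:local}
For small $\epsilon$ and $|\mu|\le\mu_0$, every periodic orbit of \eqref{eq:nf} in $U$ passes within distance $C\ell$ of the origin.
\end{lemma}

\begin{proof}
The divergence is $f_u+g_y+\Psi'$. By \eqref{eq:U} and \eqref{eq:window}, for a suitable $L$ it is negative on $0\le y\le\ell/L$ and positive on $y\ge L\ell$. By Bendixson's criterion the orbit is contained in neither region, so its extreme heights satisfy $y_{\min}\le L\ell$ and $y_{\max}\ge\ell/L$.

Follow the orbit from a lowest point until it first reaches the height $\max(y_{\min},\ell/L)$. On this arc, which may be a single point, $0<y\le L\ell$. At its start $\dot y=0$, so $g<0$. At its end $\dot y\ge0$, so $g\ge-\Psi(\ell/L)\ge-C\ell$. Hence $|g|\le C\ell$ at some point of the arc. Since $g(0,0,\mu)=0$ and $g_u\ge1/2$, we have $|u|\le C\ell$ there.
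\end{proof}

\begin{theorem}\label{thm:conn}
Let $I\subset[0,\mu_0]$ be a compact interval on which $D\ne0$; for $\gamma\ne\gamma_*$ one may take $I=[0,\mu_0]$. There are $K,c,C>0$ such that the following holds for \eqref{eq:nf} whenever $\mu\in I$ and $\mu\ge K\epsilon^{k/(k+1)}$.
\begin{enumerate}
\item[(i)] If $D>0$, there is exactly one periodic orbit $\Gamma(\mu,\epsilon)$ in $U$. It is a stable hyperbolic limit cycle and depends smoothly on $(\mu,\epsilon)$. Its Hausdorff distance from the PWS cycle, and its nontrivial multiplier $\mathcal M$, satisfy
\begin{equation}\label{eq:rates}
\dist_H\bigl(\Gamma(\mu,\epsilon),\mu\Gamma^\mu\bigr)\le C\Bigl(\frac{\epsilon^{2k}}{\mu}\Bigr)^{1/(2k+1)},\qquad
\mathcal M\le\exp\Bigl(-c\,\frac{\mu^{1+1/k}}{\epsilon}\Bigr).
\end{equation}
\item[(ii)] If $D<0$, there is no periodic orbit in $U$.
\item[(iii)] If $\gamma<\gamma_*$ and $I=[0,\mu_0]$, then for each fixed $\hat\mu\ge K$ the cycle $\ell^{-1}\Gamma(\hat\mu\ell,\epsilon)$ converges, as $\epsilon\to0$, to a stable hyperbolic limit cycle of \eqref{eq:S1}.
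\end{enumerate}
\end{theorem}

For $\gamma<0$ and $I=[0,\mu_0]$ this contains \cite[Theorem~3.11]{JKW}: a single family of stable cycles runs from regular cycles in (S1) to the relaxation oscillations in (S2).

\begin{proof}
Taking $K$ large makes both $\eta\le K^{-k-1}$ and $\ell\le\mu_0/K$ small. By Lemma~\ref{lem:local}, in the scaled variables of \eqref{eq:pen}, every periodic orbit in $U$ contains a point $z(0)$ with $y(0)>0$ and $|z(0)|\le C/K$.

(i) Proposition~\ref{prop:cycle} gives a cycle, and its bounds become \eqref{eq:rates} on undoing the scaling. If $C/K\le\rho_0$, every periodic orbit in $U$ is attracted to this cycle and so coincides with it. A hyperbolic cycle continues smoothly in the parameters, and by uniqueness the continuation is $\Gamma(\mu,\epsilon)$.

(ii) Here $\gamma>0$. Suppose that there is a periodic orbit in $U$. At its leftmost point $f=0$ and $y>0$. Since $f_y<0<f_u$, it follows that $f(u,0,\mu)>0$ for every value of $u$ taken on the orbit. On the other hand, Lemma~\ref{lem:compare} shows that $z(T_1)$ is as close to $(u_d,0)$ as we wish when $K$ is large. Then $f^\mu(u(T_1),0)<0$, because $D<0$ on $I$. This is a contradiction.

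(iii) Scaling \eqref{eq:S1} by $\hat\mu$ gives \eqref{eq:pen} with $\mu=0$, $W=\beta\eta y^{-k}$ and $\eta=\hat\mu^{-k-1}$. By Proposition~\ref{prop:cycle} it has a stable hyperbolic cycle in $\{\hat y>0\}$. This cycle persists for small $\nu>0$, and by uniqueness its continuation is $\ell^{-1}\Gamma(\hat\mu\ell,\epsilon)$.
\end{proof}

\section{Discussion and conclusion}\label{sec:disc}

Theorems~\ref{thm:bif}, \ref{thm:ro} and \ref{thm:conn} contain Theorems~3.6, 3.8 and 3.11 of \cite{JKW}. They also add a little. The cycle is unique in a neighbourhood independent of $\mu$ and $\epsilon$, and the connection holds for all $\gamma<\gamma_*$, so it includes the generic case $\mathrm{BF}_1$. The bound on $\mathcal M$ in \eqref{eq:rates} gives contraction exponents of order $1$, $\epsilon^{-k/(2k+1)}$ and $\epsilon^{-1}$ for $\mu\asymp\epsilon^{k/(k+1)}$, $\epsilon^{k/(2k+1)}$ and $1$ respectively. These are the three orders obtained from separate estimates in \cite[Appendix~E]{JKW}.

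We do not recover the geometry of the blown-up space, or the parameterisation of the cycles by its charts in \cite[Theorem~E.1]{JKW}, which is the route taken there to Theorem~3.11. We also do not address the question, left open in \cite[Remark~3.12]{JKW}, of following the Andronov-Hopf cycles all the way to $\hat\mu=K$.

\appendix

\section{Cycles: proof of Proposition~\ref{prop:cycle}}\label{app:cycles}

Write $\Gamma=\Gamma^\mu=(u_0,y_0)$ and $h=\eta^{1/(2k+1)}$. All constants are uniform in $\mu\in I$ and in $W$ satisfying \eqref{eq:W}. For a solution $z=(u,y)$ of \eqref{eq:pen}, equation \eqref{eq:ref} gives
\begin{equation}\label{eq:diff}
\frac{d}{dt}(z-\Gamma)=X^\mu(z)-X^\mu(\Gamma)+\bigl(W(y)-\lambda\bigr)e_2 .
\end{equation}

\subsection{Two estimates}

\begin{lemma}\label{lem:compare}
Let $0\le t_0<T_1$, $y(t_0)>0$ and $\sigma=|z(t_0)-\Gamma(t_0)|$. If $\sigma$ and $h$ are small, then
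\[
y(t)>0,\qquad |z(t)-\Gamma(t)|\le C(\sigma+h^2),\qquad t_0\le t\le2T .
\]
Without the hypothesis $D>0$, the same holds for $t_0\le t\le T_1$.
\end{lemma}

\begin{proof}
We argue as long as $z$ remains in $B$. The last condition in \eqref{eq:W} makes $\dot y$ positive near $y=0$, so $y$ stays away from zero. Define
\[
E=|u-u_0|+\dist\bigl(y-y_0,\,[0,h^2]\bigr),\qquad R=\max\bigl(W(y_0+h^2)-\lambda,\,0\bigr).
\]
Then $E$ is locally Lipschitz in $t$, $E(t_0)\le2\sigma$ and $|z-\Gamma|\le E+h^2$. Consider the effect of the last term of \eqref{eq:diff} on $E$.
\begin{itemize}
\item If $y<y_0$, then $y_0>0$ and so $\lambda=0$. Thus $W(y)-\lambda>0$, and the term decreases $E$.
\item If $y>y_0+h^2$, then $W(y)-\lambda\le R$, because $W$ is decreasing.
\item On the remaining set of times the distance term is zero, so its derivative vanishes almost everywhere on that set.
\end{itemize}
Since $X^\mu$ is Lipschitz on $B$, it follows that
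\[
\dot E\le C(E+h^2)+R\qquad\text{almost everywhere.}
\]

It remains to integrate the periodic function $R$. On $[0,T_1]$, \eqref{eq:flight} and \eqref{eq:W} give
\[
\int_0^{T_1}R\,dt\le Ch^{2k+1}\int_0^\infty\frac{dt}{(h^2+ct^2)^k}=Ch^2\int_0^\infty\frac{ds}{(1+cs^2)^k}\le Ch^2 .
\]
On $[T_1,T]$ we have $W(y_0+h^2)=W(h^2)\le C_0h$, so \eqref{eq:ref} gives
\[
\int_{T_1}^{T}R\,dt\le\int_{T_1}^T\max\bigl(C_0h-c(T-t),\,0\bigr)\,dt\le Ch^2 .
\]
Gronwall's inequality now yields $E\le C(\sigma+h^2)$. For small $\sigma$ and $h$ this keeps $|z-\Gamma|<1$, so $z$ never leaves $B$. The last assertion uses only the first integral.
\end{proof}

\begin{lemma}\label{lem:div}
In the setting of Lemma~\ref{lem:compare}, with $D>0$ and $\sigma,h$ small,
\[
\int_{t_0}^{t_*}\bigl(\operatorname{div}X^\mu(z)+W'(y)\bigr)\,dt\le-c\,\eta^{-1/k}\qquad\text{for all }t_*\in[T,2T].
\]
\end{lemma}

\begin{proof}
Integrate the second component of \eqref{eq:diff} over $[T_1,T]$. By Lemma~\ref{lem:compare} and \eqref{eq:ref},
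\[
\int_{T_1}^TW(y)\,dt=\int_{T_1}^T\lambda\,dt+O(\sigma+h^2)\ge c .
\]
By \eqref{eq:W} and Jensen's inequality,
\[
-\int_{T_1}^TW'(y)\,dt\ge c_0\,\eta^{-1/k}(T-T_1)^{-1/k}\Bigl(\int_{T_1}^TW(y)\,dt\Bigr)^{1+1/k}\ge c\,\eta^{-1/k}.
\]
At all other times $W'<0$. The bounded contribution of $\operatorname{div}X^\mu$ is absorbed when $\eta$ is small.
\end{proof}

\subsection{The return map}

Since $f^\mu(0,0)=1+O(\mu)$, we can fix $t_0\in(0,T_1/2)$ with $f^\mu(\Gamma(t))\ge3/4$ for $0\le t\le2t_0$. Let $q=\Gamma(t_0)$, and let $S=\{q+se_2:|s|\le\rho\}\subset\{y>0\}$, where $\rho$ is small and fixed. Then take $h$ small in terms of $\rho$.

Consider the solution with $z(t_0)=q+se_2\in S$. By Lemma~\ref{lem:compare}, $\dot u\ge1/2$ on $[t_0,2t_0]$ and on $[T,T+2t_0]$. On $[2t_0,T]$ the solution avoids $S$, because $\Gamma$ is a simple closed curve. As $u=u_0+O(|s|+h^2)$, there is exactly one time $t_*\in[T,T+2t_0]$ with $u(t_*)=u_0(t_0)$, and $t_*=T+t_0+O(|s|+h^2)$. Hence
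\[
z(t_*)=q+P(s)e_2,\qquad |P(s)|\le C(|s|+h^2),
\]
and $P$ is smooth by transversality. Liouville's formula for a planar transition map and Lemma~\ref{lem:div} give
\[
0<P'(s)=\frac{f^\mu(z(t_0))}{f^\mu(z(t_*))}\exp\int_{t_0}^{t_*}\bigl(\operatorname{div}X^\mu(z)+W'(y)\bigr)\,dt\le Ce^{-c\eta^{-1/k}}\le\tfrac12 .
\]
Since $|P(0)|\le Ch^2\le\rho/2$, the map $P$ is a contraction of $[-\rho,\rho]$ into itself. It is the first return map to $S$, and its unique fixed point satisfies $|s_*|\le2|P(0)|\le Ch^2$.

The orbit through $q+s_*e_2$ is thus a limit cycle, with multiplier $P'(s_*)\le\exp(-c\eta^{-1/k})$, and it attracts every point of $S$. Lemma~\ref{lem:compare} with $\sigma=|s_*|$ places it within Hausdorff distance $Ch^2=C\eta^{2/(2k+1)}$ of $\Gamma$.

Finally, let $y(0)>0$ and $|z(0)|\le\rho_0$. By the same lemma, $z$ follows $\Gamma$ on $[0,2t_0]$ and crosses the line $u=u_0(t_0)$ within distance $C(\rho_0+h^2)$ of $q$. For small $\rho_0$ this crossing lies in $S$, so $z$ is attracted to the cycle. \qed

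\section{Equilibria: proofs of Theorems~\ref{thm:bif} and \ref{thm:ro}(i)--(ii)}\label{app:eq}

We use the unscaled system \eqref{eq:nf}, with $\gamma\ne0$.

\subsection{The curve of equilibria}

Equilibria satisfy $f=0$ and $g=-w$, where $w=\Psi(y)$. Treat $w$ as an independent variable. For a small $r>0$ and $0\le y,w\le r$, the implicit function theorem solves these two equations in the form
\begin{equation}\label{eq:curve}
u=-ay-w+O_2,\qquad \mu=M(y,w)=\delta y+\gamma w+O_2 .
\end{equation}
We take $U$ small compared with $r$. Every equilibrium in $U$ then lies on the curve obtained by putting $w=\Psi(y)$ in \eqref{eq:curve}, where $y\in[y_\epsilon,r]$ and $\Psi(y_\epsilon)=r$. Write $m(y)=M(y,\Psi(y))$ for the value of $\mu$ along this curve.

If $y\ge\ell$ then $w\le C\ell$. So \eqref{eq:curve} shows that at each point of the curve
\begin{equation}\label{eq:alt}
w\le C\ell,\quad y=\mu/\delta+O(\mu^2+w),\qquad\text{or}\qquad y\le\ell,\quad w=\mu/\gamma+O(\mu^2+y).
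\end{equation}
In particular, all points of the curve with $|m|\le\mu_0$ lie in $U$. At the two ends $|m|>\mu_0$, with $m(r)>0$ and $\gamma\,m(y_\epsilon)>0$.

Let $J$ be the Jacobian along the curve. Then
\begin{equation}\label{eq:J}
\tr J=\tau+O(r)+\Psi',\qquad \det J=\delta+O(r)+(\gamma+O(r))\Psi' .
\end{equation}
Differentiating the two equilibrium equations along the curve and eliminating $du/dy$ gives
\begin{equation}\label{eq:m}
\det J=(f_\mu g_u-f_ug_\mu)\,m'=(1+O(r))\,m' .
\end{equation}
By \eqref{eq:window}, for a suitable $L$ we have $\tr J<0$ and $\gamma\det J<0$ when $y\le\ell/L$, while $\tr J>0$ and $\det J>0$ when $y\ge L\ell$. Between these heights $u$ and $\mu$ are $O(\ell)$, so the system is a smooth $O(\nu)$ perturbation of \eqref{eq:S1}.

\subsection{The Li\'enard equation and proof of Theorem~\ref{thm:bif}}

Pass to the variables of \eqref{eq:S1}, write $y$ for $\hat y$, and replace $\hat u$ by $v=\dot y$. The system becomes $\dot y=v$, $\dot v=H(y,v)$, where $H$ is smooth in $(\hat\mu,\gamma,\nu)$. For $\nu=0$,
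\[
H=F(y)v-G(y),\qquad F=\tau+V',\qquad G=\delta y+\gamma V-\hat\mu,\qquad V=\beta y^{-k}.
\]
At an equilibrium $\tr J=H_v$ and $\det J=-H_y$, which for $\nu=0$ are $F$ and $G'$.

As $V''>0$, the function $F$ has exactly one zero $y_{ah}$, and it is simple. The function $G'$ has no zero if $\gamma<0$, and exactly one zero $y_{sn}$, again simple, if $\gamma>0$. These zeros, and the values of $\hat\mu$ for which $G$ vanishes at them, are
\[
y_{ah}=\Bigl(\frac{k\beta}{\tau}\Bigr)^{1/(k+1)},\quad \hat\mu_{ah}=\Bigl(\delta+\frac{\gamma\tau}{k}\Bigr)y_{ah};\qquad
y_{sn}=\Bigl(\frac{k\beta\gamma}{\delta}\Bigr)^{1/(k+1)},\quad \hat\mu_{sn}=\frac{k+1}{k}\,\delta\,y_{sn}.
\]
Simple zeros persist and move by $O(\nu)$. Since $\ell\nu=\epsilon$, this gives the stated expansions. By the signs found outside $[\ell/L,L\ell]$, the trace and determinant have no other zeros on the whole curve. At the zero of the trace, $\det J=\delta-\gamma\tau+O(\nu)$, in the $C^1$ sense with respect to $\gamma$. This vanishes at a unique value $\gamma_{bt}=\delta/\tau+O(\nu)$, and is positive for $\gamma<\gamma_{bt}$.

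\medskip\noindent\emph{Part (i).} By \eqref{eq:m}, $m$ is increasing if $\gamma<0$. If $\gamma>0$, it decreases to a nondegenerate minimum $\mu_{sn}$ and then increases. With the values of $m$ at the two ends, this gives the number of equilibria and their smoothness in $\mu$. The increasing branch is $p_\epsilon$, with $\det J>0$, and the decreasing branch is the saddle. At $\mu_{sn}$ we have $H_{\hat\mu}\ne0$ and $H_{yy}\ne0$, and also $H_v\ne0$ unless $\gamma=\gamma_{bt}$. These are the conditions for a nondegenerate saddle-node bifurcation.

\medskip\noindent\emph{Part (ii).} For $\gamma<\gamma_{bt}$ the zero of the trace lies on the branch $p_\epsilon$, where $m'>0$. So the trace passes from negative to positive, with nonzero speed, as $\mu$ increases through $\mu_{ah}$, and it vanishes nowhere else. For a system $\dot y=v$, $\dot v=H$, the formula \cite[(3.4.11)]{GH} for the first Lyapunov coefficient is a positive multiple of
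\[
\Lambda=\omega^2\bigl(H_{yyv}+\omega^2H_{vvv}+H_{yv}H_{vv}\bigr)+H_{yv}H_{yy},\qquad \omega^2=-H_y,
\]
and the bifurcation is supercritical if $\Lambda<0$. For $\nu=0$ and $y=y_{ah}$ we have $V'=-\tau$, $V''=(k+1)\tau/y$ and $V'''=-(k+1)(k+2)\tau/y^2$. Therefore
\[
\Lambda=(\delta-\gamma\tau)V'''-\gamma(V'')^2=-\frac{(k+1)\tau}{y^2}\bigl((k+2)\delta-\gamma\tau\bigr).
\]
This is negative for $\gamma\le\delta/\tau$. By continuity, $\Lambda<0$ for small $\nu$ and $\gamma\le\gamma_{bt}$. (This local computation is also valid at $\gamma=0$.)

\medskip\noindent\emph{Parts (iii) and (iv).} We use the Bogdanov-Takens theorem \cite[Section~8.4]{Kuznetsov} in the following form. Suppose that $H=H_v=H_y=0$ and $H_{yy}H_{yv}\ne0$ at a point with $v=0$, and that the map $(y,\hat\mu,\gamma)\mapsto(H,H_v,H_y)|_{v=0}$ is regular there. Then the point is a nondegenerate Bogdanov-Takens point. A half-curve of Andronov-Hopf bifurcations and a half-curve of saddle homoclinic connections leave it in the same direction, tangentially to the saddle-node curve.

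For $\nu=0$, $\gamma=\delta/\tau$ and $y=y_{ah}=y_{sn}$, we have $H_{yy}H_{yv}=-\gamma(V'')^2\neq0$. The map in question is $(-G,F,-G')$, whose Jacobian determinant is $\pm V'V''\ne0$. Both conditions persist for small $\nu$. The Andronov-Hopf curve is a smooth graph over $\gamma\le\gamma_{bt}$, so the homoclinic curve also leaves into $\gamma<\gamma_{bt}$. For $\gamma<0$ there is no saddle, by part (i). \qed

\subsection{Proof of Theorem~\ref{thm:ro}(i)--(ii)}\label{app:ro}

Let $|\mu|\in\mathcal I_+$ and let $\epsilon$ be small. The equilibria exist by Theorem~\ref{thm:bif}(i), and each satisfies one of the alternatives in \eqref{eq:alt}.

In the first alternative, $y>0$ forces $\mu>0$ and $y\ge c$. Then $w$ and $\Psi'$ are $O(\epsilon^k)$. So $J$ is close to the Jacobian of $(f,g)$ at the origin, and the equilibrium is an unstable focus.

In the second alternative, $w>0$ forces $\gamma\mu>0$ and $w\ge c$. Then $y=\epsilon\psi^{-1}(w)=O(\epsilon)$ and $-\Psi'\asymp1/\epsilon$. By \eqref{eq:J}, $\tr J\asymp-1/\epsilon$ and $-\gamma\det J\asymp1/\epsilon$. So the equilibrium is a hyperbolic saddle if $\gamma>0$, and a stable node if $\gamma<0$.

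The signs of $\mu$ and $\det J$ thus identify the alternative to which each of $p_\epsilon$ and $p_{s,\epsilon}$ belongs. The stated positions follow from \eqref{eq:curve} and \eqref{eq:alt}. \qed

\end{document}
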